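# A short proof of the Burago–Ivanov theorem, on the square grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burago and Ivanov constructed a bounded-degree graph on $\mathbb Z^2$, with edge lengths between two positive constants, whose path metric differs from the Euclidean metric by a bounded amount. We give a short proof that uses only induction and one-variable calculus. Our graph is the ordinary square grid, with explicit edge lengths in $[1/6,2]$, and the error is at most $24$. This also answers the constant-error form of the Squishy Grid Problem.

## 1. Introduction

A graph with positive edge lengths is *uniform* if its degrees are bounded and its edge lengths lie between two positive constants. The main theorem of Burago and Ivanov [2, Theorem 1] says that some uniform graph with vertex set $\mathbb Z^2$ has path metric $|p-q|+O(1)$. We prove it in the following stronger form. The *square grid* is the graph on $\mathbb Z^2$ that joins points at Euclidean distance $1$.

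**Theorem.** *The edges of the square grid can be given lengths in $[1/6,2]$ so that the path metric $d$ satisfies*
$$\bigl|\,d(p,q)-|p-q|\,\bigr|\le 24\qquad\text{for all }p,q\in\mathbb Z^2 .$$

**Previous work.** The subject goes back to Erdős and to Pach, Pollack and Spencer [5], who obtained multiplicative error $1+\varepsilon$ at large distances with unweighted graphs.

The only earlier proof of bounded additive error that I know is the original one [2]. It builds two layered graphs, each serving half of the directions, and joins them by additional edges of large length. Distances are computed by comparison with a plane glued from normed strips, which is analysed through dual convex bodies. The error is bounded using Fourier series, Liouville's approximation theorem and a small-denominator estimate. The resulting graph is not planar.

For the square grid with nonnegative weights, Cai, Chen, Du, Filtser, Pettie and Skora obtained error $O(|p-q|^{8/9})$ and asked whether $O(1)$ is possible [3, Question 1]. Pach and Tardos [6] obtained error $o(|p-q|^{5/6})$ with an unweighted subgraph of a rescaled grid.

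**What is new.** The proof is simpler than that of [2] in three ways.

1. *There is one graph and no gluing.* We add two layered systems of weights on the same edges. Along any monotone path one of them telescopes, so they do not interfere. This is also why we get the square grid, and so answer the question of [3].
2. *Distances are computed directly.* A greedy path and a potential function give an exact formula, with no auxiliary norms or continuous metrics.
3. *A halving induction replaces the Fourier analysis and Diophantine approximation.*

**What is borrowed.** From [2] I take the idea of lengths of the form "constant $\pm\,a_i$" in the $i$-th strip, where the $a_i$ come from a folded equidistributed sequence chosen to control the sums $\sum|a_i-\mu|$. The sequence (1) below is a variant of the symmetrized van der Corput sequence [4, §3.1], and estimates similar to Lemma 2 are known [1, Proposition 5]. Certifying a shortest path by a potential is standard. The proof does not rely on any of the cited results.

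## 2. The construction

Define $t_i\in[0,1]$ for all $i\in\mathbb Z$ by $t_0=0$, $t_{-1}=2/3$ and
$$t_{2k}=\frac{t_k}{2},\qquad t_{2k+1}=1-\frac{t_k}{2}\qquad(k\in\mathbb Z).\tag{1}$$
The two initial values are consistent with (1). They determine all the others, because iterating $i\mapsto\lfloor i/2\rfloor$ always leads to $0$ or $-1$.

For $t\in[0,1]$ put
$$g(t)=\sqrt{t^2+(1-t)^2},\qquad \varphi(t)=\frac{g'(t)}2=\frac{t-1/2}{g(t)} .$$
The derivative $\varphi'=1/(2g^3)$ rises from $1/2$ to $\sqrt2$ on $[0,1/2]$ and falls back to $1/2$ on $[1/2,1]$. In particular $\varphi$ increases from $-1/2$ to $1/2$.

Let $a_i=\varphi(t_i)$. Let $(b_i)$ be the sequence $(a_i)$ with the terms in positions $4k-1$ and $4k$ exchanged, for every $k\in\mathbb Z$. The only purpose of this exchange is to keep the edge lengths away from $0$.

Along any grid edge, $x+y$ runs over an interval $[i,i+1]$ and $x-y$ runs over an interval $[j,j+1]$, where $i,j\in\mathbb Z$. **Give this edge the length**
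$$\ell=1+\varepsilon\,(a_i+b_j),\qquad \varepsilon=\begin{cases}+1&\text{if the edge is horizontal,}\\-1&\text{if the edge is vertical.}\end{cases}\tag{2}$$
The edge going east from $(x,y)$ has $(i,j)=(x+y,\,x-y)$, and the edge going north has $(i,j)=(x+y,\,x-y-1)$. Hence $\varepsilon=(-1)^{i+j}$.

**Lemma 1.** *All edge lengths lie in $[1/6,2]$.*

*Proof.* Since $|a_i|,|b_j|\le 1/2$, we have $\ell\le2$. By (1), $t_i\le1/2$ for even $i$ and $t_i\ge1/2$ for odd $i$.

If $j$ is odd, this gives $\varepsilon a_i=(-1)^{i+1}a_i\ge0$, so $\ell\ge1/2$.

If $j$ is even, then $b_j=a_m$ with $m\equiv2$ or $3\pmod 4$. As $\lfloor m/2\rfloor$ is odd, (1) gives $t_m\in[1/4,3/4]$. Hence $|b_j|\le 1/\sqrt{10}<1/3$, and $\ell\ge1-\frac12-\frac13=\frac16$. ∎

## 3. Sums along the sequence

An *interval of integers* means a finite, possibly empty, set of consecutive integers. For a piecewise $C^1$ function $f$, we consider $f'$ only away from the finitely many break points.

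**Lemma 2.** *Let $f:[0,1]\to\mathbb R$ be continuous and piecewise $C^1$, with $\int_0^1f=0$. Suppose that $\sup|f'|$ and the total variation of $f'$ are both at most $M$. Then for every interval of integers $I$,*
$$\Bigl|\sum_{i\in I}f(t_i)\Bigr|\le2M .$$

*Proof.* We use induction on $|I|$, for all $f$ and $M$ at once. The empty case is trivial. Note that
$$|f(s)|=\Bigl|\int_0^1\bigl(f(s)-f(t)\bigr)\,dt\Bigr|\le M\int_0^1|s-t|\,dt\le M/2 .$$

Put $\tilde f(t)=f(t/2)+f(1-t/2)$. Then $\int_0^1\tilde f=0$ and
$$\tilde f'(t)=\tfrac12\bigl(f'(t/2)-f'(1-t/2)\bigr).$$
The points $t/2$ and $1-t/2$ sweep out the two halves of $[0,1]$. So $\sup|\tilde f'|$ and the variation of $\tilde f'$ are each at most half the variation of $f'$. Thus $\tilde f$ satisfies the hypotheses with $M/2$ in place of $M$.

Apart from at most two end points, $I$ is the union of the pairs $\{2k,2k+1\}$ with $k$ in an interval $K$, where $|K|\le|I|/2$. By (1), $f(t_{2k})+f(t_{2k+1})=\tilde f(t_k)$. The induction hypothesis now gives
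$$\Bigl|\sum_{i\in I}f(t_i)\Bigr|\le2\cdot\frac M2+\Bigl|\sum_{k\in K}\tilde f(t_k)\Bigr|\le M+M.\qquad∎$$

For $|\mu|\le1/2$ put $h(\mu)=\int_0^1|\varphi(t)-\mu|\,dt$. We claim that for $c=a$ and for $c=b$, and for every interval of integers $I$,
$$\Bigl|\sum_{i\in I}|c_i-\mu|-|I|\,h(\mu)\Bigr|\le12\qquad\text{and}\qquad\Bigl|\sum_{i\in I}c_i\Bigr|\le12.\tag{3}$$

To see this, take $f=|\varphi-\mu|-h(\mu)$. Then $f'=\pm\varphi'$ with at most one change of sign. So $|f'|\le\sqrt2$, and the variation of $f'$ is at most $2(\sqrt2-\frac12)+2\sqrt2<5$. Lemma 2 gives the first inequality for $c=a$, with bound $10$.

Passing from $a$ to $b$ affects the sum only through the exchanged pairs that straddle an end of $I$. There are at most two of these, and each changes the sum by at most $1$. This proves the first inequality. The second is its case $\mu=-1/2$, because $\int_0^1\varphi=0$ and so $h(-1/2)=1/2$.

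## 4. An exact formula for the distance

**Lemma 3.** *Let $(a_i)$ and $(b_j)$ be any sequences in $[-1/2,1/2]$, and let $d$ be the shortest-path distance for the nonnegative lengths (2). Let $p,q\in\mathbb Z^2$ and $q-p=(u,v)$, where $u,v\ge0$ and $n=u+v\ge1$. Then*
$$d(p,q)=E+\max_{|\mu|\le1/2}\Bigl(n+\mu(u-v)-\sum_{i\in I}|a_i-\mu|\Bigr),\tag{4}$$
*where $I$ is an interval of $n$ integers and $E$ is, up to sign, the sum of the $b_j$ over an interval of integers.*

*Proof.* Choose $B:\mathbb Z\to\mathbb R$ with $B(j+1)-B(j)=b_j$. Write $p=(x_0,y_0)$ and put
$$I=\{x_0+y_0,\dots,x_0+y_0+n-1\},\qquad E=B(x_0-y_0+u-v)-B(x_0-y_0).$$
For $|\mu|\le1/2$, choose $A_\mu:\mathbb Z\to\mathbb R$ with $A_\mu(i+1)-A_\mu(i)=1-|a_i-\mu|$, and define
$$F_\mu(x,y)=A_\mu(x+y)+B(x-y)+\mu\,(x-y).$$
Then (4) says that $d(p,q)=\max_\mu\bigl(F_\mu(q)-F_\mu(p)\bigr)$.

*Lower bound.* When an edge is traversed east or north, $x+y$ changes by $1$ and $x-y$ changes by $\varepsilon$. So $F_\mu$ changes by
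$$\delta=1-|a_i-\mu|+\varepsilon(b_j+\mu).$$
Comparing with (2), we find
$$\ell-\delta=|a_i-\mu|+\varepsilon(a_i-\mu)\ge0,\tag{5}$$
$$\ell+\delta=2\bigl(1+\varepsilon b_j+\min(\varepsilon a_i,\varepsilon\mu)\bigr)\ge0 .$$
Thus $|\delta|\le\ell$ on every edge. Hence every path from $p$ to $q$, monotone or not, has length at least $F_\mu(q)-F_\mu(p)$.

*Upper bound.* Walk $n$ steps from $p$, indexing the steps in order by $i\in I$. Step east at the $u$ indices with the smallest values $a_i$, breaking ties arbitrarily. Step north at the other $v$ indices. This path ends at $q$, and at step $i$ the sum $x+y$ goes from $i$ to $i+1$.

Choose $\mu\in[-1/2,1/2]$ with $a_i\le\mu$ at all east steps and $a_i\ge\mu$ at all north steps. Then (5) gives $\ell=\delta$ at every step, so the path has length exactly $F_\mu(q)-F_\mu(p)$. ∎

## 5. Proof of the theorem

Lemma 1 gives the bounds on the edge lengths. Let $p\ne q$ and $q-p=(u,v)$. Exchanging $p$ and $q$ if necessary, assume $u\ge0$.

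The reflection $(x,y)\mapsto(x,-y)$ exchanges the labels $i$ and $j$ of each edge, so it exchanges the roles of $a$ and $b$ in (2). From here on we use only (3) and Lemma 3, which remain valid under this exchange. We may therefore also assume $v\ge0$.

Put $n=u+v$ and $\tau=u/n$. Since $\varphi=g'/2$ and $g(0)=g(1)=1$,
$$h(\mu)\ \ge\ \int_0^\tau(\mu-\varphi)+\int_\tau^1(\varphi-\mu)\ =\ \mu(2\tau-1)+1-g(\tau).$$
Equality holds for $\mu=\varphi(\tau)$, because $\varphi$ is increasing. Multiply by $n$, and use $n(2\tau-1)=u-v$ and $n\,g(\tau)=\sqrt{u^2+v^2}$. This gives
$$|p-q|=\max_{|\mu|\le1/2}\bigl(n+\mu(u-v)-n\,h(\mu)\bigr).\tag{6}$$

By (3), the expressions maximized in (4) and (6) differ by at most $12$ for every $\mu$, and $|E|\le12$. Hence $\bigl|d(p,q)-|p-q|\bigr|\le24$. ∎

**Remark.** As in [2], the edge lengths are real numbers. The corresponding problem for unweighted graphs [5, 6] is not addressed here.
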